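\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assu}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb E}\newcommand{\Pb}{\mathbb P}
\newcommand{\Nb}{\mathbb N}\newcommand{\Rb}{\mathbb R}
\newcommand{\As}{\mathcal A}\newcommand{\Bs}{\mathcal B}
\newcommand{\Ds}{\mathcal D}\newcommand{\Es}{\mathcal E}
\newcommand{\Is}{\mathcal I}\newcommand{\Ms}{\mathcal M}
\newcommand{\Rs}{\mathcal R}
\newcommand{\bk}{\boldsymbol k}\newcommand{\bn}{\boldsymbol n}
\newcommand{\bmm}{\boldsymbol m}\newcommand{\be}{\boldsymbol e}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\dd}{\mathrm d}\newcommand{\eps}{\varepsilon}
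\newcommand{\Var}{\operatorname{Var}}\newcommand{\Poi}{\operatorname{Poi}}

\title[Sharp error bounds for structured coalescents]{Sharp error bounds for the coagulation limit of structured coalescents, and the site-frequency spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the structured Kingman coalescent on $d$ colonies, started from $N$ lineages, with migration rates proportional to $K$. Cordero, Mellis and Schertzer showed that, if $K\to\infty$ and $N$ is at least of order $K$, then on the time scale $1/K$ the empirical measure of block configurations converges weakly to the solution of a coagulation equation.

We determine the error of this approximation for all values of the parameters. The total variation distance between the expected block counts at time $t$ and the solution of the equation lies between two constant multiples of $\min(Nt,1)$, uniformly in $K$ and in the sample. The variance of any linear statistic of the blocks is at most twice its Poisson value. The law of large numbers therefore holds whenever $N\to\infty$ and $t\to0$. We deduce the two conjectures of Cordero, Mellis and Schertzer on the branch-length measure and the site-frequency spectrum, in a quantitative form that covers all branches with $o(N)$ leaves.
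\end{abstract}

\maketitle

\noindent{\slshape\bfseries MSC 2020.} Primary: 60J90; 60F05. Secondary: 60J80; 60J60; 92D10.

\noindent{\slshape\bfseries Keywords.} Structured coalescent; coagulation equations; total variation; site-frequency spectrum; multi-type Feller diffusions.

\section{Introduction}
When a coalescent has many blocks, their sizes are approximately described by a deterministic coagulation equation \cite{Aldous,Norris}. To use this description in population genetics one has to know for how long it remains accurate, because mutations fall on the whole genealogical tree.

We study this question for the structured coalescent \cite{Notohara}, in which lineages move between $d$ colonies at rates of order $K$ and merge within colonies at rates of order one. The closest earlier work is that of Cordero, Mellis and Schertzer \cite{CMS}. They record the colony of each block and the number of its leaves sampled from each colony. They let $K\to\infty$ with a sample of size $N\asymp K$ (critical sampling) or $N\gg K$ (large sampling), and prove that at times of order $1/K$ the resulting empirical measures converge weakly to the solution of a $d$-dimensional coagulation equation. Their proof is by compactness and gives no rate. They conjecture limits for the branch-length measure and the site-frequency spectrum (SFS), which depend on later times as well.

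Rates are available for coagulation without migration. For large classes of kernels, the bias of the normalized empirical measure is of order $1/N$ and its fluctuations are of order $N^{-1/2}$; see \cite{Kolokoltsov,CF,BC}. These estimates hold on bounded intervals of the mean-field time scale, which here means that $Nt$ is bounded. For a single colony much is explicit: the number of blocks is asymptotically normal at small times \cite{Griffiths}, the first two moments of the SFS are known \cite{Fu}, and any fixed number of its first entries are asymptotically independent and Poisson \cite{DK}.

Our main result is that the coagulation equation predicts the expected block counts of the structured coalescent with a total error of a bounded number of blocks. This holds for every sample, every $K$ and every time, and for the exact integer configurations. A matching lower bound holds for all parameters. We also prove a variance inequality with optimal constant. Together these give the convergence theorems of \cite{CMS}, with a bias of order $K^{-1}$ and fluctuations of order $K^{-1/2}$ around the solution started from the actual sample. They also extend the law of large numbers to the whole range $N\to\infty$, $t\to0$, with no condition on $K$.

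We then prove both conjectures of \cite{CMS}, as well as their analogues for critical sampling. The conjectures concern branches with about $N/K$ leaves, whereas our estimate covers all branches with $o(N)$ leaves. If each colony contributes a positive fraction of the sample, we show in addition that the entries of the joint SFS of order $o(N/\log N)$ are jointly close in total variation to independent Poisson variables.

Section~\ref{s:model} states the results. Section~\ref{s:dual} introduces the dual diffusion and collects moment bounds. Section~\ref{s:comp} contains the central estimate. The error bounds are proved in Section~\ref{s:proofs}, and the results on the SFS in Section~\ref{s:sfs}.

\section{Model and main results}\label{s:model}
\subsection{The model}
Fix $d\in\Nb$, coalescence rates $\alpha_i>0$ for $i\in[d]\coloneqq\{1,\dots,d\}$, and the jump rates $(w_{i,j})_{i\ne j}$ of an irreducible Markov chain on $[d]$, with stationary law $\xi$. \emph{Throughout, $c$ and $C$ denote positive constants that depend only on $d$, $(\alpha_i)$ and $(w_{i,j})$.}

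Let $K>0$ and $\bn\in\Is\coloneqq\Nb_0^d\setminus\{0\}$. We write $|\cdot|$ for the $\ell^1$-norm on $\Rb^d$ and put $N\coloneqq|\bn|$. The structured coalescent starts with $n_i$ singletons in colony $i$. A block moves from $i$ to $j$ at rate $Kw_{i,j}$, and each pair of blocks in colony $i$ merges at rate $\alpha_i$. A block has \emph{configuration} $\bk\in\Is$ if it contains $k_j$ individuals sampled from colony $j$, for each $j$. We set
\[
\nu_i(t,\bk)\coloneqq\#\{\text{blocks in colony $i$ at time $t$ with configuration }\bk\},
\]
and let $L_i(t)$ be the number of blocks in colony $i$ and $L(t)\coloneqq\sum_iL_i(t)$. We regard $\nu(t)$ as a measure on $[d]\times\Is$. The norm $\|\cdot\|$ of a signed measure on a countable set is the sum of the absolute values of its weights, and $\langle\cdot,\cdot\rangle$ denotes integration or the scalar product.

Let $Q$ be the generator of one lineage, so that $Q_{i,j}=Kw_{i,j}$ for $i\neq j$, and let $P_t\coloneqq e^{tQ}$. By irreducibility,
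\begin{equation}\label{mix}
|P_t(i,j)-\xi_j|\le Ce^{-cKt}\quad(t\ge0),\qquad P_t(i,j)\ge c\quad(Kt\ge1/2).
\end{equation}

\subsection{The coagulation equation}
In unscaled form, the equation of \cite{CMS} reads
\begin{equation}\label{coag}
\partial_tU_i=\alpha_i\Big(\frac12U_i\star U_i-\rho_iU_i\Big)+\sum_jQ_{j,i}U_j,\qquad U_i(0)=n_i\delta_{\be_i}.
\end{equation}
Here $U_i(t)$ is a finite measure on $\Is$ with mass $\rho_i(t)$, and $\star$ is convolution. There is a unique solution (see Appendix~\ref{app}). The masses satisfy
\begin{equation}\label{mass}
\rho_i'=-\frac{\alpha_i}2\rho_i^2+\sum_jQ_{j,i}\rho_j.
\end{equation}
Hence $\rho\coloneqq\sum_i\rho_i$ satisfies $-C\rho^2\le\rho'\le-c\rho^2$, and
\begin{equation}\label{rho}
\frac{cN}{1+Nt}\le\rho(t)\le\frac{CN}{1+Nt}.
\end{equation}

\subsection{Error bounds}
Our first theorem gives the exact order of the bias.

\begin{theorem}[Mean]\label{t:mean}
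For all $K>0$, $\bn\in\Is$ and $t\ge0$,
\[
c\min(Nt,1)\le\Eb L(t)-\rho(t)\le\|\Eb\nu(t)-U(t)\|\le C\min(Nt,1).
\]
\end{theorem}

The second controls the deviations from the mean.

\begin{theorem}[Fluctuations]\label{t:var}
For all $K>0$, $\bn\in\Is$, $t\geq0$ and $f:[d]\times\Is\to\Rb$,
\begin{equation}\label{var}
\Var\langle\nu(t),f\rangle\le2\,\Eb\langle\nu(t),f^2\rangle.
\end{equation}
Moreover, there is a constant $c$ such that, whenever $1/N\le t\le c$,
\begin{equation}\label{varlow}
\max_{j\in[d]}\ \sup_{t/2\le s\le t}\Var L_j(s)\ge c\rho(t).
\end{equation}
\end{theorem}

Combining the two theorems, we obtain
\begin{equation}\label{L2}
\sup_{|f|\le1}\Eb\big[\langle\nu(t)-U(t),f\rangle^2\big]\le C(1+\rho(t)).
\end{equation}
Consider any sequence of parameters with $N\to\infty$. By \eqref{rho}, \eqref{L2} and the lower bound in Theorem~\ref{t:mean}, the relative error $\langle\nu(t)-U(t),f\rangle/\rho(t)$ tends to zero in $L^2$, uniformly in $|f|\le1$, \emph{if and only if} $t\to0$.

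\begin{remark}
The constant $2$ in \eqref{var} is optimal. Take $d=1$ and $N=2$, and let $p$ be the probability that the two lineages have merged by time $t$. For $f(1)=1/(1-p)$ and $f(2)=-1/p$, the variance equals $(1+p)\Eb\langle\nu(t),f^2\rangle$.
\end{remark}

\subsection{Stochastic representation and convergence}
Let $Z$ be the multi-type Feller diffusion
\[
\dd Z_j=\sum_{l\ne j}w_{j,l}(Z_l-Z_j)\,\dd\tau+\sqrt{\alpha_jZ_j}\,\dd\mathsf B_j,\qquad j\in[d],
\]
driven by independent Brownian motions. It is classical \cite{Watanabe,DFS} that $\Eb_ze^{-\langle\lambda,Z(\tau)\rangle}=e^{-\langle z,V(\tau,\lambda)\rangle}$ for $z,\lambda\in\Rb_+^d$, where $V(\cdot,\lambda)$ solves \eqref{mass} with $K=1$ and initial value $\lambda$. Products of vectors are taken coordinatewise, and $\Poi_z$ is the law of independent Poisson variables with means $z_1,\dots,z_d$.

\begin{proposition}\label{p:rep}
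For $\tau>0$ there are finite measures $q_i(\tau)$ on $(0,\infty)^d$, the entrance laws of $Z$, with $V_i(\tau,\lambda)=\int(1-e^{-\langle\lambda,z\rangle})q_i(\tau,\dd z)$. For $t>0$ and $\bk\in\Is$,
\[
U_i(t,\bk)=K\int\Poi_{\bn z/K}(\bk)\,q_i(Kt,\dd z).
\]
Moreover, $\sum_{i,\bk}|\bk|U_i(t,\bk)\le N$.
\end{proposition}

Poisson sampling of a branching process is a standard device; see, for example, \cite{JL}. Unlike the particle representation given in \cite{CMS} for critical sampling, this formula needs no condition on the rates or on the sample.

We now specialize to the setting of \cite{CMS}.

\begin{assu}\label{assu}
As $K\to\infty$, we have $\bn/N\to\beta\in[0,1]^d$ and $\gamma_K\coloneqq N/K\to\gamma\in(0,\infty]$.
\end{assu}

Put $s_K\coloneqq1$ if $\gamma<\infty$ and $s_K\coloneqq\gamma_K$ otherwise. Let $\mu_i^K(\tau)$ and $u_i^K(\tau)$ be the images of $K^{-1}\nu_i(\tau/K)$ and $K^{-1}U_i(\tau/K)$ under $\bk\mapsto\bk/s_K$. For measurable $f$ with $|f|\le1$, the error bounds become
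\begin{equation}\label{rates}
\|\Eb\mu_i^K(\tau)-u_i^K(\tau)\|\le\frac CK,\qquad
\Eb\big[\langle\mu_i^K(\tau)-u_i^K(\tau),f\rangle^2\big]\le\frac{C}{K(\tau+1/\gamma_K)}+\frac C{K^2}.
\end{equation}
If $\gamma<\infty$, let $u$ solve \eqref{coag} with $K=1$ and $u_i(0)=\gamma\beta_i\delta_{\be_i}$. If $\gamma=\infty$, let $u_i(\tau)$ be the image of $q_i(\tau)$ under $z\mapsto\beta z$; its Laplace exponent is $V_i(\tau,\beta\lambda)$. These are the limits found in \cite{CMS}, whose convergence theorems we recover in the following form.

\begin{corollary}\label{c:conv}
Let Assumption~\ref{assu} hold. Let $\tau_0=0$ if $\gamma<\infty$, and let $\tau_0>0$ otherwise. For $f\in C_b(\Rb_+^d)$ and $i\in[d]$, we have $\sup_{\tau\ge\tau_0}|\langle\mu_i^K(\tau)-u_i(\tau),f\rangle|\to0$ in probability.
\end{corollary}

\subsection{The site-frequency spectrum}
Let $T_m\coloneqq\inf\{t:L(t)\le m\}$. The branch-length measure and its deterministic counterpart are
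\[
B(\bk)\coloneqq\sum_i\int_0^{T_1}\nu_i(t,\bk)\,\dd t,\qquad\bar B(\bk)\coloneqq\sum_i\int_0^\infty U_i(t,\bk)\,\dd t.
\]
Mutations fall on the branches at rate $\theta>0$. Given the tree, the SFS is thus a Poisson point process $S$ on $\Is$ with intensity $\theta B$. Let $\bar S$ be a Poisson point process with intensity $\theta\bar B$. For $b\in\Nb$, put
\[
\Is_b\coloneqq\{\bk\in\Is:|\bk|\le b\},\qquad\eta\coloneqq\min\Big(\frac b{\min_jn_j},\ \frac bN+\frac1K\Big),
\]
with $b/0=\infty$. If $b=o(N)$, then $\eta\to0$ as soon as $K\to\infty$ or $\min_jn_j\asymp N$. In the next two theorems, $\eta_0\in(0,1/4]$ is a constant depending only on $d$, $(\alpha_i)$ and $(w_{i,j})$, and Assumption~\ref{assu} is not needed.

\begin{theorem}[Branch lengths]\label{t:branch}
If $\eta\le\eta_0$, then $\sum_{\bk\in\Is_b}|\Eb B(\bk)-\bar B(\bk)|\le C\sqrt\eta$. Moreover, if $f_1,\dots,f_m$ are bounded by one and have disjoint supports in $\Is_b$, then
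\[
\sum_{p=1}^m\Eb|\langle B-\bar B,f_p\rangle|\le C\sqrt{m\eta}\,\log(1/\eta).
\]
\end{theorem}

\begin{theorem}[Poisson approximation]\label{t:poisson}
Let $\eta\le\eta_0$, and let $d_{\rm TV}$ denote the total variation distance between laws.
\begin{enumerate}
\item For disjoint sets $A_1,\dots,A_m\subset\Is_b$,
\[
d_{\rm TV}\big((S(A_p))_{p\le m},(\bar S(A_p))_{p\le m}\big)\le C\theta\sqrt{m\eta}\,\log(1/\eta).
\]
\item For the individual entries,
\[
d_{\rm TV}\big((S(\bk))_{\bk\in\Is_b},(\bar S(\bk))_{\bk\in\Is_b}\big)\le C(1+\theta)^2\sqrt{\eta\log N}.
\]
\end{enumerate}
\end{theorem}

Let $\Bs^K$ and $\mathcal S^K$ be the images of $B$ and $S$ under $\bk\mapsto\bk/s_K$. For $\gamma=\infty$, the next statement is Conjectures 1 and 2 of \cite{CMS}. The limit is then the potential measure of the entrance law $\sum_iu_i$. It has infinite mass, so convergence is understood in the vague topology.

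\begin{corollary}\label{c:conj}
Under Assumption~\ref{assu}, $\Bs^\infty\coloneqq\sum_i\int_0^\infty u_i(\tau)\,\dd\tau$ is a Radon measure on $\Rb_+^d\setminus\{0\}$. For every continuous $f$ with compact support in this set, $\langle\Bs^K,f\rangle\to\langle\Bs^\infty,f\rangle$ in $L^1$. Moreover, $\mathcal S^K$ converges in distribution to a Poisson point process with intensity $\theta\Bs^\infty$.
\end{corollary}

\begin{remark}
The range $b=o(N)$ in Theorem~\ref{t:branch} cannot be enlarged. For $d=1$ and $b<N/2$, one of the last two blocks has size at most $b$ with probability $2b/(N-1)$. The time spent with two blocks is exponential and independent of the rest of the tree. So $B(\Is_b)$ does not concentrate if $b\asymp N$.

We do not claim that the rates in Theorems~\ref{t:branch} and~\ref{t:poisson} are optimal. In particular, we leave open whether the factor $\log N$ in Theorem~\ref{t:poisson}(2) can be removed.
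\end{remark}

\subsection{Proof strategy for the main results}
The coalescent is dual to a Wright--Fisher diffusion, and the coagulation equation is dual to a Feller diffusion. We compare the two by interpolating between their semigroups, as is done for convex orderings in \cite{CFG,Hutzenthaler}. A direct estimate of the resulting integral loses a factor $\log(Nt)$, which can be arbitrarily large compared with $K$ under large sampling.

The main work is to remove this factor. We commute the difference of the generators with the Wright--Fisher semigroup, which gains a power of the time scale. On scales longer than $1/K$ the commutator with migration is too large. There we first replace the difference of the generators by an averaged operator that commutes with migration.

The variance inequality comes from a Moran model in which each event changes only two families. For the SFS, a subsampling argument shows that old branches rarely carry few leaves.

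\section{Duality and moment bounds}\label{s:dual}
\subsection{The number of blocks}
Two lineages started in $j$ and $l$ move independently until they merge. Their merging time therefore has a density at $r$ of at least
\begin{equation}\label{pair}
ce^{-Cr}\sum_iP_r(j,i)P_r(l,i).
\end{equation}
The next lemma rests on the comparison with Kingman's coalescent that is also used in \cite{CMS}.

\begin{lemma}\label{l:blocks}
For any finite initial state, any $m\ge d$ and any $t>0$,
\[
\Eb T_m^4\le Cm^{-4},\qquad\Eb L(t)^3\le C(1+1/t)^3.
\]
If $K\ge1$, then also $\Eb T_1\le C$.
\end{lemma}
\begin{proof}
With $\ell>d$ blocks, the total merger rate is at least $\frac12\min_i\alpha_i\,(\ell^2/d-\ell)\ge c\ell^2$. So $T_m$ is stochastically smaller than a sum of exponential variables with rates $c\ell^2$, $\ell>m$. Minkowski's inequality gives the first bound. The second follows from $\Pb(L(t)>m)=\Pb(T_m>t)\le C(mt)^{-4}$.

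If $K\ge1$, then by \eqref{mix} and \eqref{pair} any two lineages merge within two units of time with probability at least $c$. Their mean merging time is thus at most $C$. Apply this to each pair of blocks present at time $T_d$.
\end{proof}

\subsection{The dual diffusion}
Let $X$ be the Wright--Fisher diffusion on $[0,1]^d$ with generator
\[
\As\coloneqq\Ms+\Ds,\qquad\Ms\coloneqq\sum_j(Qx)_j\partial_j,\qquad\Ds\coloneqq\sum_ja_j\partial_j^2,\qquad a_j\coloneqq\frac{\alpha_j}2x_j(1-x_j).
\]
Let $f:\Nb_0^d\to[-1,1]$ satisfy $f(0)=0$. Given a finite family $\zeta$ of blocks, each with a colony and a configuration, mark each block in colony $j$ independently with probability $x_j$. Define
\[
H(\zeta,x)\coloneqq\Eb f(\text{sum of the configurations of the marked blocks}).
\]
The following is a form of Shiga's duality \cite{Shiga}.

\begin{lemma}\label{l:dual}
If $(\zeta_t)$ evolves as the structured coalescent, then $h_t\coloneqq\Eb H(\zeta_t,\cdot)$ satisfies $\partial_th_t=\As h_t$, and $h_t(x)=\Eb_xH(\zeta_0,X(t))$.
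\end{lemma}
\begin{proof}
Give each block $p$ its own marking probability, and write $D_p$ for the corresponding derivative. Then $H$ is affine in each of these variables. Moving $p$ from $j$ to $l$ changes $H$ by $(x_l-x_j)D_pH$. Merging $p$ and $p'$ in colony $j$ makes their marks equal, which changes $H$ by $x_j(1-x_j)D_pD_{p'}H$. On $H$ we have $\partial_j=\sum_pD_p$ and $\partial_j^2=2\sum_{p<p'}D_pD_{p'}$, with sums over the blocks in colony $j$. Hence the generator of the coalescent acts on $H$ as $\As$ does. This proves the first claim, and It\^o's formula gives the second.
\end{proof}

Put $\bar x\coloneqq\langle\xi,x\rangle$ and $\kappa(x)\coloneqq\max_j|x_j-\bar x|$. Note that $x_j\le C\bar x$ and $\Ms\bar x=0$. We will treat separately the set
\[
G\coloneqq\{x:\kappa(x)<\bar x/2\},
\]
on which all coordinates lie between $\bar x/2$ and $3\bar x/2$.

\begin{lemma}\label{l:X}
Let $|x|=\eps\le1/K$ and $0<r\le1$. Then $X=X(r)$ satisfies
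\begin{gather*}
\Eb_x\bar X\le\eps,\qquad\Eb_x\bar X^{1/2}\le C\eps r^{-1/2},\qquad\Eb_x\kappa(X)+\Eb_x[\bar X;X\notin G]\le C\eps(Kr)^{-1/2},\\
\Eb_x[\bar X^{3/2};X\notin G]\le C\eps K^{-1/2},\qquad\Eb_x[\bar X^2;X\notin G]\le C\eps K^{-1}.
\end{gather*}
\end{lemma}
\begin{proof}
The first bound holds because $\bar X$ is a martingale. Apply Lemma~\ref{l:dual} to the indicator of $\Is$, with $n$ lineages in each colony. By Lemma~\ref{l:blocks}, $1-\Eb_x\prod_j(1-X_j)^n\le\eps\,\Eb L(r)\le C\eps/r$. Letting $n\to\infty$ gives $\Pb_x(X\ne0)\le C\eps/r$.

Next, $X(r)=P_rx+\int_0^rP_{r-v}\,\dd M(v)$, where the $M_j$ are orthogonal martingales with $\dd\langle M_j\rangle\le\alpha_jX_j\,\dd v$. Since $\xi P_v=\xi$, \eqref{mix} gives
\[
\Eb_x\kappa(X)^2\le C\eps^2+C\eps\int_0^re^{-cKv}\,\dd v\le C\eps/K.
\]
All remaining bounds follow by the Cauchy--Schwarz inequality, since $\bar x\le2\kappa(x)$ outside $G$.
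\end{proof}

\subsection{An interpolation formula}
For a finite signed measure $R$ on $\Nb_0^m\setminus\{0\}$, put $\tilde R\coloneqq R-\langle R,1\rangle\delta_0$. If $\mu\ge0$, the convolution exponential $e^{\tilde\mu}$ is the compound Poisson law with L\'evy measure $\mu$. Define
\[
g_s(x)\coloneqq\big\langle e^{\sum_jx_j\tilde U_j(s)},f\big\rangle.
\]
The derivative $\partial_j$ acts by convolving the exponential with $\tilde U_j(s)$. Equations \eqref{coag} and \eqref{mass} say that $\partial_s\tilde U_j=\frac{\alpha_j}2\tilde U_j\star\tilde U_j+\sum_lQ_{l,j}\tilde U_l$. Therefore
\begin{equation}\label{g}
\partial_sg_s=(\As+\Es)g_s,\qquad\Es\coloneqq\sum_j\frac{\alpha_j}2x_j^2\partial_j^2.
\end{equation}
We have to estimate $\Psi_t(x)\coloneqq\Eb H(\nu(t),x)-g_t(x)$. Indeed, for fixed $K$, $\bn$ and $t$,
\begin{equation}\label{first}
\Psi_t(x)=\sum_ix_i\langle\Eb\nu_i(t)-U_i(t),f\rangle+O(|x|^2)\qquad(x\to0).
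\end{equation}
Differentiating $s\mapsto\Eb_xg_s(X(t-s))$ and using Lemma~\ref{l:dual}, we get
\begin{equation}\label{interp}
\Psi_t(x)=\Eb_x\Psi_0(X(t))-\int_0^t\Eb_x[\Es g_s(X(t-s))]\,\dd s.
\end{equation}
The function $\Psi_0$ compares binomial with Poisson laws. By \cite{BH}, the total variation distance between $\mathrm{Bin}(n,p)$ and the Poisson law of mean $np$ is at most $\min(p,np^2)$. Hence
\begin{equation}\label{BH}
|\Psi_0(x)|\le2\sum_j\min(x_j,n_jx_j^2).
\end{equation}

\subsection{Bounds on derivatives}
\begin{lemma}\label{l:poi}
If $|R|\le A\mu$ for a number $A$ and a finite measure $\mu$, then $\|\tilde R\star e^{\tilde\mu}\|\le(A\|R\|)^{1/2}$. If also $|R'|\le A'\mu$, then
\[
\|\tilde R\star\tilde R'\star e^{\tilde\mu}\|\le2(AA'\|R\|\|R'\|)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be a Poisson point process with intensity $\mu$, let $\Sigma$ be the sum of its points, and let $\phi\coloneqq\dd R/\dd\mu$. For $|F|\le1$, the Mecke formula gives
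\[
\langle\tilde R\star e^{\tilde\mu},F\rangle=\Eb[F(\Sigma)\langle\Pi-\mu,\phi\rangle]\le\langle\mu,\phi^2\rangle^{1/2}\le(A\|R\|)^{1/2}.
\]
For the second claim, write $e^{\tilde\mu}=e^{\tilde\mu/2}\star e^{\tilde\mu/2}$.
\end{proof}

For $0<s\le v\le1$, start a coalescent $\zeta$ from a Poisson family of blocks with intensity $U(s)$, and put $h_{s,v}\coloneqq\Eb H(\zeta_{v-s},\cdot)$. The initial number of blocks has moments of all orders, so we may differentiate under the expectation. Poisson thinning and Lemma~\ref{l:dual} give
\begin{equation}\label{h}
h_{s,s}=g_s,\qquad\partial_vh_{s,v}=\As h_{s,v}.
\end{equation}

\begin{lemma}\label{l:der}
Let $\omega_j\coloneqq(v(v+x_j))^{-1/2}$. For $x\in[0,1/2]^d$ and $p_1+\dots+p_d\le3$,
\[
|\partial_1^{p_1}\cdots\partial_d^{p_d}h_{s,v}(x)|\le C\prod_j\omega_j^{p_j}.
\]
\end{lemma}
\begin{proof}
Consider $\ell$ independent Bernoulli variables $I_1,\dots,I_\ell$ with parameter $y\in(0,1/2]$. The variables $\sigma_k\coloneqq(I_k-y)/(y(1-y))$ are centered, with $\Eb|\sigma_k|=2$ and $\Eb\sigma_k^2\le2/y$. The $p$-th derivative in $y$ of the joint law has density $p!\sum_{|J|=p}\prod_{k\in J}\sigma_k$ with respect to that law. By the triangle inequality and by orthogonality, its norm is at most $C\min(\ell,\sqrt{\ell/y})^p$ for $p\le3$.

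Apply this in each colony, bounding the number of blocks there by the total number $\ell$ of blocks of $\zeta_{v-s}$. Since $\min(\ell,\sqrt{\ell/x_j})\le\sqrt2(1+v\ell)\omega_j$, it remains to see that $\Eb(1+v\ell)^3\le C$. If $v\le2s$, then $\ell$ is bounded by a Poisson variable of mean $\rho(s)\le C/v$. If $v>2s$, then $v-s\ge v/2$ and Lemma~\ref{l:blocks} applies.
\end{proof}

We will use repeatedly that
\begin{equation}\label{omega}
\omega_j\le1/v,\qquad x_j\omega_j\le(x_j/v)^{1/2},\qquad x_j\omega_j^2\le\min(v^{-1},x_j^{1/2}v^{-3/2}).
\end{equation}

\section{The comparison estimate}\label{s:comp}
Lemma~\ref{l:poi} gives $|\Es g_s|\le\sum_j\alpha_jx_j\rho_j(s)$. Inserted in \eqref{interp}, this bounds $|\Psi_t(x)|$ by $C|x|\log(2+Nt)$. In this section we remove the logarithm.

\begin{proposition}\label{p:main}
If $0<t\le1$ and $|x|=\eps\le1/K$, then $|\Psi_t(x)|\le C\eps$.
\end{proposition}

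We fix such $t$ and such a starting point, and write $\Eb$ for $\Eb_x$. Whenever Lemma~\ref{l:X} is used beyond its first bound, it is at a time $r\in[t/2,t]$.

\subsection{Reduction to three lemmas}
Let $\chi$ be a smooth function of $\bar x$ with values in $[0,1]$, equal to one for $\bar x\le\min_j\xi_j/4$ and to zero for $\bar x\ge\min_j\xi_j/2$. It is supported in $[0,1/2]^d$ and satisfies $\Ms\chi=0$. The functions $1-\chi$, $|\partial_j\chi|$ and $|\As\chi|$ are at most $C\bar x$. Define
\[
\partial_\one\coloneqq\sum_j\partial_j,\qquad\bar\Es\coloneqq\Big(\sum_j\frac{\alpha_j}2\xi_j^2\Big)\bar x^2\partial_\one^2,
\]
and
\[
\Gamma(s)\coloneqq\Eb[(\chi\Es g_s)(X(t-s))],\qquad\bar\Gamma(s)\coloneqq\Eb[(\chi\bar\Es g_s)(X(t-s))].
\]

\begin{lemma}[Short scales]\label{l:short}
For $0<s\le s_0\coloneqq\min(t/2,1/K)$, we have $|\Gamma(s)|\le C\eps(s_0s)^{-1/2}$.
\end{lemma}
\begin{lemma}[Averaging]\label{l:av}
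For $1/K\le s\le t/2$, we have $|\Gamma(s)-\bar\Gamma(s)|\le C\eps K^{-1/2}s^{-3/2}$.
\end{lemma}
\begin{lemma}[Long scales]\label{l:long}
For $1/K\le s\le t/2$, we have $|\bar\Gamma(s)|\le C\eps\big((ts)^{-1/2}+K^{-1}s^{-2}\big)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Put $\Phi(s)\coloneqq\Eb[(\chi g_s)(X(t-s))]$. By Lemma~\ref{l:dual}, \eqref{BH} and the bound $1-\chi\le C\bar x$,
\[
|\Psi_t(x)|\le|\Phi(t)-\Phi(0)|+C\eps.
\]
By \eqref{g} and It\^o's formula,
\[
\Phi'(s)=\Gamma(s)-\Eb\Big[\Big(g_s\As\chi+2\sum_ja_j\,\partial_j\chi\,\partial_jg_s\Big)(X(t-s))\Big].
\]
Lemma~\ref{l:der} with $v=s$ and \eqref{omega} bound the last expectation by $C\eps s^{-1/2}$ in absolute value. They also give $|\Gamma(s)|\le C\eps/s$, which we use on $[t/2,t]$. On $[0,t/2]$ we use the three lemmas. Each of these bounds has integral at most $C\eps$ over its range.
\end{proof}

\subsection{Commutators}
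Let $\Rs=\sum_{j,k}r_{jk}\partial_j\partial_k$ have smooth symmetric coefficients, and write $[\Rs,\As]\coloneqq\Rs\As-\As\Rs$. By \eqref{h} and It\^o's formula, for $s\le s'\le t$,
\begin{equation}\label{comm}
\Eb[\Rs g_s(X(t-s))]=\Eb[\Rs h_{s,s'}(X(t-s'))]-\int_s^{s'}\Eb\big[[\Rs,\As]h_{s,v}(X(t-v))\big]\,\dd v.
\end{equation}
The terms of fourth order cancel in the commutator. Explicitly,
\begin{equation}\label{RD}
[\Rs,\Ds]=2\sum_{j,k}r_{jk}a_j'\partial_j^2\partial_k+\sum_jr_{jj}a_j''\partial_j^2-\sum_{j,k,l}a_l\big(2(\partial_lr_{jk})\partial_l+(\partial_l^2r_{jk})\big)\partial_j\partial_k.
\end{equation}
We take $\Rs=\chi\Es$ or $\Rs=\chi\bar\Es$. All coefficients then vanish outside $[0,1/2]^d$, so Lemma~\ref{l:der} applies.

\subsection{On the proof of Lemma~\ref{l:short}}
Here we commute $\chi\Es$ itself.
\begin{proof}[Proof of Lemma~\ref{l:short}]
For $\Rs=\chi\Es$ the matrix $(r_{jk})$ is diagonal, with $|r_{jj}|\le Cx_j^2$, $|\partial_lr_{jj}|\le Cx_j$ and $|a_l\partial_l^2r_{jj}|\le Cx_j$. By \eqref{RD} and \eqref{omega},
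\[
|[\Rs,\Ds]h_{s,v}|\le C\sum_{j,l}x_j\omega_j^2(1+x_l\omega_l)\le C\bar x^{1/2}v^{-3/2}.
\]
Since $\Ms\chi=0$,
\[
[\Rs,\Ms]=\chi\sum_j\alpha_j\Big(x_j^2\sum_lQ_{l,j}\partial_l\partial_j-x_j(Qx)_j\partial_j^2\Big).
\]
Thus $|[\Rs,\Ms]h_{s,v}|\le CK\bar x\sum_{j,l}x_j\omega_j\omega_l$. This is at most $CK\bar x/v$ on $G$, and at most $CK\bar x^{3/2}v^{-3/2}$ everywhere. For $s\le v\le s_0$, Lemma~\ref{l:X} now gives
\[
\Eb\big|[\Rs,\As]h_{s,v}(X(t-v))\big|\le C\eps\big(t^{-1/2}v^{-3/2}+Kv^{-1}+K^{1/2}v^{-3/2}\big)\le C\eps s_0^{-1/2}v^{-3/2}.
\]
Also $|\Rs h_{s,s_0}|\le C\bar x/s_0$. The claim follows from \eqref{comm} with $s'=s_0$.
\end{proof}

\subsection{On the proof of Lemma~\ref{l:av}}
After time $1/K$, the measures $U_j$ are nearly proportional to each other.
\begin{proof}[Proof of Lemma~\ref{l:av}]
Put $R_j\coloneqq U_j(s)-\xi_j\sum_lU_l(s)$. Let $J_i(v)$ be the coagulation term in \eqref{coag}, so that $\|J_i(v)\|\le Cv^{-2}$. Variation of constants gives
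\[
R_j=\sum_i(P_{s/2}(i,j)-\xi_j)U_i(s/2)+\int_{s/2}^s\sum_i(P_{s-v}(i,j)-\xi_j)J_i(v)\,\dd v.
\]
By \eqref{mix},
\begin{equation}\label{R}
\|R_j\|\le Cs^{-1}e^{-cKs}+CK^{-1}s^{-2}\le CK^{-1}s^{-2}.
\end{equation}
Now write
\[
\Es-\bar\Es=\sum_j\frac{\alpha_j}2\Big((x_j^2-\bar x^2)\partial_j^2+\bar x^2(\partial_j-\xi_j\partial_\one)(\partial_j+\xi_j\partial_\one)\Big).
\]
Let $x\in G$ and $\mu\coloneqq\sum_lx_lU_l(s)$. Both $|R_j|$ and $U_l(s)$ are at most $(2/\bar x)\mu$. Lemma~\ref{l:poi} and \eqref{R} give $|\partial_j^2g_s|\le C/(s\bar x)$ and
\[
|(\partial_j-\xi_j\partial_\one)\partial_lg_s|\le\|\tilde R_j\star\tilde U_l(s)\star e^{\tilde\mu}\|\le C\bar x^{-1}K^{-1/2}s^{-3/2}.
\]
Hence $|(\Es-\bar\Es)g_s|\le C\kappa(x)/s+C\bar xK^{-1/2}s^{-3/2}$ on $G$. Outside $G$ we use the bound $C\bar x^2s^{-2}$, which follows from $\|\tilde U_l(s)\|\le C/s$. By Lemma~\ref{l:X},
\[
|\Gamma(s)-\bar\Gamma(s)|\le C\eps\big((Kt)^{-1/2}s^{-1}+K^{-1/2}s^{-3/2}+K^{-1}s^{-2}\big).
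\]
The middle term is the largest, because $1/K\le s\le t$.
\end{proof}

\subsection{On the proof of Lemma~\ref{l:long}}
For the averaged operator, the commutator with migration vanishes.
\begin{proof}[Proof of Lemma~\ref{l:long}]
Let $\Rs=\chi\bar\Es$. The rows of $Q$ sum to zero, so $\partial_\one$ commutes with $\Ms$. The coefficients of $\Rs$ are functions of $\bar x$. Hence $[\Rs,\Ms]=0$.

Put $\omega\coloneqq\max_j\omega_j$. We have $|r_{jk}|\le C\bar x^2$, $|\partial_lr_{jk}|\le C\bar x$, $|\partial_l^2r_{jk}|\le C$ and $a_l\le C\bar x$. By \eqref{RD},
\[
|[\Rs,\As]h_{s,v}|\le C(\bar x^2\omega^3+\bar x\omega^2).
\]
This is at most $C\bar x^{1/2}v^{-3/2}$ on $G$, and at most $C(\bar x^2v^{-3}+\bar xv^{-2})$ everywhere. For $s\le v\le t/2$, Lemma~\ref{l:X} bounds its expectation at $X(t-v)$ by
\[
C\eps\big(t^{-1/2}v^{-3/2}+K^{-1}v^{-3}+(Kt)^{-1/2}v^{-2}\big)\le C\eps\big(t^{-1/2}v^{-3/2}+K^{-1}v^{-3}\big).
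\]
In the same way, $\Eb|\Rs h_{s,t/2}(X(t/2))|\le C\eps(t^{-1}+K^{-1}t^{-2})\le C\eps/t$. The claim follows from \eqref{comm} with $s'=t/2$.
\end{proof}

\section{Proofs of Theorems~\ref{t:mean} and~\ref{t:var}}\label{s:proofs}
\subsection{The mean}
\begin{proof}[Proof of Theorem~\ref{t:mean}]
The middle inequality and the case $t=0$ are trivial.

\emph{Upper bound.} For $t\ge1$, both $\Eb L(t)$ and $\rho(t)$ are at most $C$. For $t\le1$, take $x=\eps\be_i$ in Proposition~\ref{p:main}, let $\eps\to0$ in \eqref{first}, and take the supremum over $f$. This gives $\|\Eb\nu_i(t)-U_i(t)\|\le C$.

It remains to improve this when $t\le1/N$. We have $|\Psi_0(x)|\le2N\sum_jx_j^2$ and $|\Es g_s(x)|\le CN^2\sum_jx_j^2$. Duality for two lineages gives $\Eb_xX_j(r)^2\le\eps^2+C\eps r$. By \eqref{interp}, $|\Psi_t(x)|\le CN(\eps^2+\eps t)$, and \eqref{first} yields the bound $CNt$.

\emph{Lower bound.} By \eqref{rho}, there is a constant $t_1\ge1$ with $\rho(t_1)\le1/2$. Since $L\ge1$, we may assume $t\le t_1$. Let $f$ be the indicator of $\Is$, and start $X$ at $x=(\eps,\dots,\eps)$ with $\eps\le\min(1,t^2/4)$.

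Let $r\in[t/2,t]$. By \eqref{pair} and $\sum_iP_r(j,i)^2\ge1/d$, two lineages started in $j$ merge by time $r$ with probability at least $cr$. Three lineages merge into one by that time with probability at most $Cr^2$. By duality, $\Eb_xX_j(r)^2\ge c\eps r$ and $\Eb_x[X_j(r)^2|X(r)|]\le C\eps r^2$. Jensen's inequality, for the law weighted by $X_j(r)^2$, gives for $A>0$
\begin{equation}\label{jensen}
\Eb_x\big[X_j(r)^2e^{-A|X(r)|/t}\big]\ge c\eps te^{-CA}.
\end{equation}
For our $f$ we have $g_s(x)=1-e^{-\sum_l\rho_l(s)x_l}$. Using $1-y\le e^{-y-y^2/2}$ and $1-e^{-y}\ge ye^{-y}$, we find
\begin{align*}
\Psi_0(x)&=e^{-\langle\bn,x\rangle}-\prod_j(1-x_j)^{n_j}\ge\frac12\sum_jn_jx_j^2e^{-2N|x|},\\
-\Es g_s(x)&=\sum_j\frac{\alpha_j}2\rho_j(s)^2x_j^2e^{-\sum_l\rho_l(s)x_l}.
\end{align*}
So both contributions to \eqref{interp} are nonnegative. If $t\le1/N$, the first is at least $c\eps Nt$ by \eqref{jensen}. If $t\ge1/N$, then $c/t\le\rho(s)\le C/t$ for $s\in[t/4,t/2]$, and by \eqref{jensen} this interval contributes at least $c\eps$ to the second. We conclude with \eqref{first}.
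\end{proof}

\subsection{The fluctuations}
We approximate the coalescent by the genealogy of a Moran model. A similar approximation by coalescing random walks is used in \cite{ABL} to study numbers of blocks.

\begin{proof}[Proof of Theorem~\ref{t:var}]
Put $M\ge N$ individuals in each colony. An individual in colony $j$ is replaced by a copy of any given other individual in $j$ at rate $\alpha_j/2$, and by a copy of any given individual in $l\ne j$ at rate $Kw_{j,l}/M$. At time $t$, sample $n_j$ fixed individuals from each colony $j$. Their ancestral partition, with colonies recorded, is a finite Markov chain whose rates converge to those of the structured coalescent as $M\to\infty$. It therefore suffices to prove \eqref{var} for this model.

Let $a$ be an individual living in colony $i$ at time $0$, and let $D_a(r)$ be the set of its descendants at time $r$. Let $\bk$ be the configuration of the sampled part of $D_a(t)$. Put $F_a\coloneqq f(i,\bk)$, or $F_a\coloneqq0$ if $\bk=0$. We have to show that $\Var\sum_aF_a\le2\sum_a\Eb F_a^2$.

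Let $Y_a(r)$ be the conditional expectation of $F_a$ given all replacements up to time $r$. Each $D_a$ is a Markov chain in this filtration. So $Y_a(r)$ is a function of $(r,D_a(r))$, smooth in $r$. Hence $Y_a$ is a bounded martingale of finite variation, which jumps only when $D_a$ does. A replacement changes at most two of the sets $D_a$. The jumps therefore satisfy $(\sum_a\Delta Y_a)^2\le2\sum_a(\Delta Y_a)^2$, and
\[
\Var\sum_aF_a=\Eb\sum_{r\le t}\Big(\sum_a\Delta Y_a(r)\Big)^2\le2\sum_a\Var F_a\le2\sum_a\Eb F_a^2.
\]

We turn to \eqref{varlow}. Let $J\coloneqq L(t/2)-L(t)$ and
\[
Y\coloneqq J-\int_{t/2}^t\sum_j\frac{\alpha_j}2L_j(s)(L_j(s)-1)\,\dd s.
\]
This is a martingale increment with quadratic variation $J$. By Theorem~\ref{t:mean}, \eqref{mass} and \eqref{rho}, we have $\Eb Y^2=\Eb J\ge c/t-C$, which is at least $c/(2t)$ for $t$ below a constant. The Burkholder--Davis--Gundy inequality gives $\Eb Y^4\le C\Eb J^2\le C/t^2$. By H\"older's inequality, $\Eb|Y|\ge ct^{-1/2}$.

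Let $\sigma^2$ be the left-hand side of \eqref{varlow}. Let $y$ be the number obtained from $Y$ by replacing each $L_j(s)$ by its mean. The Cauchy--Schwarz inequality and Lemma~\ref{l:blocks} give $\Eb|Y-y|\le C\sigma$. Since $\Eb Y=0$, we get $\Eb|Y|\le2\Eb|Y-y|\le C\sigma$. Thus $\sigma^2\ge c/t\ge c\rho(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conv}]
For fixed $\tau\ge\tau_0$, we have $u_i^K(\tau)\to u_i(\tau)$ weakly. If $\gamma<\infty$, this is continuity of \eqref{coag} in the initial value. If $\gamma=\infty$, it follows from Proposition~\ref{p:rep} and the law of large numbers for Poisson variables, since $\beta z\ne0$ for $q_i(\tau)$-almost every $z$. With \eqref{rates}, this gives convergence at fixed times.

After time $\tau_0$, the process $\mu^K$ has jumps of norm at most $3/K$. They occur at rate at most $CK(A+A^2)$, where $A\coloneqq L(\tau_0/K)/K$ is tight. Comparison with a Poisson process shows that $\mu^K$ is asymptotically equicontinuous in probability on compact subsets of $[\tau_0,\infty)$. The $u^K$ are uniformly Lipschitz there, by \eqref{coag}. So the convergence is locally uniform. Finally, the total masses are nonincreasing, and at time $T$ their expectations are at most $C/T+C/K$.
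\end{proof}

\section{Proofs of the results on the site-frequency spectrum}\label{s:sfs}
\subsection{Small blocks at late times}
Write $\nu(t,\Is_b)\coloneqq\sum_i\nu_i(t,\Is_b)$, and similarly for $U$.

\begin{lemma}\label{l:tail}
If $\eta_0$ is small enough, $\eta\le\eta_0$ and $2\eta\le t_0\le1$, then
\[
\int_{t_0}^\infty\big(\Eb\nu(t,\Is_b)+U(t,\Is_b)\big)\,\dd t\le C\eta/t_0.
\]
\end{lemma}
\begin{proof}
Let $\ell(t,\bmm)$ be the mean number of blocks at time $t$ for the sample $\bmm\in\Is$. It is nonincreasing in $t$. It is nondecreasing in $\bmm$, because the restriction of the coalescent to a subsample is again a structured coalescent. For $0<r\le1$, put
\[
D_r(\bmm)\coloneqq\int_r^\infty\big(\ell(t,\bn)-\ell(t,\bmm)\big)\,\dd t.
\]

\emph{Step 1: two bounds on $D_r$.} Suppose that $m_*\coloneqq\min_jm_j\ge d$, and let $T\coloneqq T_{m_*}$ for the coalescent started from $\bn$. Then $L_j(T)\le m_j$ for all $j$. The strong Markov property gives $\Eb L(T+t)\le\ell(t,\bmm)$. By Lemma~\ref{l:blocks} and the Cauchy--Schwarz inequality,
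\begin{equation}\label{D1}
D_r(\bmm)\le\Eb\int_r^{r+T}(L(t)-1)\,\dd t\le\Eb[TL(r)]\le\frac C{m_*r}.
\end{equation}
If $K\ge1$, the Markov property at time $r$ and Lemma~\ref{l:blocks} give, for every $\bmm\in\Is$,
\begin{equation}\label{D2}
D_r(\bmm)\le\Eb[L(r)(T_1-r)^+]\le C/r.
\end{equation}

\emph{Step 2: subsampling.} From now on, $m_j\coloneqq\lfloor n_j/(2b)\rfloor$. Choose $m_j$ of the leaves from colony $j$ uniformly at random. A block with at most $b$ leaves meets this subsample with probability at most $1/2$. Hence $\Eb\nu(t,\Is_b)\le2(\ell(t,\bn)-\ell(t,\bmm))$, and for $\nu$ it suffices to show that $D_{t_0}(\bmm)\le C\eta/t_0$. If $\eta=b/\min_jn_j$, then $m_*\ge1/(4\eta)\ge d$, and this is \eqref{D1}.

\emph{Step 3: the case $\eta=b/N+1/K$.} Now $K\eta\ge1$ and $|\bmm|\ge N/(2b)-d\ge1/(4\eta)$. In this step, let $(\rho_j)$ solve \eqref{mass} with initial value $\bmm$. On $[\eta/2,\eta]$ we have $c/\eta\le\rho\le C/\eta$, so $\rho_j'\ge\sum_iQ_{i,j}\rho_i-C\rho_j/\eta$. By \eqref{mix},
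\[
\rho_j(\eta)\ge c\sum_i\rho_i(\eta/2)P_{\eta/2}(i,j)\ge c/\eta\qquad\text{for all }j.
\]
Let $\bmm'$ be the vector of block counts of the subsample at time $\eta$. For $\eta_0$ small, Theorems~\ref{t:mean} and~\ref{t:var} and Chebyshev's inequality show that $\min_jm_j'\ge c/\eta\ge d$ outside an event of probability at most $C\eta$. The Markov property at time $\eta$, \eqref{D1} and \eqref{D2} then give
\[
D_{t_0}(\bmm)\le\Eb D_{t_0-\eta}(\bmm')\le C\eta/t_0.
\]

\emph{Step 4: the bound for $U$.} Replace $(K,\bn)$ by $(RK,R\bn)$, with $R\in\Nb$, and call the block counts $\nu^{(R)}$. This replaces $\eta$ by $\eta/R$ and $U(t)$ by $RU(Rt)$. By Theorem~\ref{t:mean}, $R^{-1}\Eb\nu^{(R)}(t/R)\to U(t)$. The bound already proved, applied from time $t_0/R$, reads $\int_{t_0}^\infty R^{-1}\Eb\nu^{(R)}(t/R,\Is_b)\,\dd t\le C\eta/t_0$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Branch lengths and the conjectures}
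\begin{proof}[Proof of Theorem~\ref{t:branch}]
Since $b\le\eta N<N$, the integral defining $B$ on $\Is_b$ may be extended to $[0,\infty)$. The first claim follows from Theorem~\ref{t:mean} on $[0,\sqrt\eta]$ and Lemma~\ref{l:tail} on $[\sqrt\eta,\infty)$.

A merger cannot increase $\nu(t,\Is_b)$. Hence Lemma~\ref{l:tail} with $t_0=t/2$ gives $\Eb\nu(t,\Is_b)\le C\eta/t^2$ for $4\eta\le t\le1$. For $t\le4\eta$, we use $\Eb L(t)\le C/t$. By \eqref{var} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_p\Eb|\langle B-\Eb B,f_p\rangle|&\le\int_0^1\big(2m\,\Eb\nu(t,\Is_b)\big)^{1/2}\,\dd t+2\int_1^\infty\Eb\nu(t,\Is_b)\,\dd t\\
&\le C\sqrt{m\eta}\,\log(1/\eta).
\end{align*}
Together with the first claim, this proves the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conj}]
Let $|f|\le1$ be supported in $\{1/A\le|x|\le A\}$, and take $b=\lceil As_K\rceil$. Then $K\eta\le b/\gamma_K+1$ is bounded, say by $A'$. By Theorem~\ref{t:branch}, the $L^1$-distance between $\langle\Bs^K,f\rangle$ and
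\[
\langle\bar B,f(\cdot/s_K)\rangle=\int_0^\infty\sum_i\langle u_i^K(\tau),f\rangle\,\dd\tau
\]
is $O(K^{-1/2}\log K)$. The integrand converges for each $\tau>0$, as in the proof of Corollary~\ref{c:conv}. By the last claim of Proposition~\ref{p:rep}, its absolute value is at most $A\gamma_K/s_K$, which is bounded. For $T\ge2A'$ and $K$ large, Lemma~\ref{l:tail} with $t_0=T/K$ bounds the contribution of $[T,\infty)$ by $CA'/T$. By Fatou's lemma, the same bounds hold for $u$ and $|f|$. Hence $\Bs^\infty$ is Radon and the integral converges to $\langle\Bs^\infty,f\rangle$.

For $f\ge0$, it follows that
\[
\Eb e^{-\langle\mathcal S^K,f\rangle}=\Eb e^{-\theta\langle\Bs^K,1-e^{-f}\rangle}\longrightarrow e^{-\theta\langle\Bs^\infty,1-e^{-f}\rangle}.
\]
This is the Laplace functional of the claimed limit.
\end{proof}

\subsection{Poisson approximation in total variation}
Two Poisson laws are at total variation distance at most the difference of their means. So Theorem~\ref{t:poisson}(1) follows from Theorem~\ref{t:branch} by conditioning on the tree. For the second part, we apply the interpolation to all mutations at once.

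\begin{proof}[Proof of Theorem~\ref{t:poisson}(2)]
We may assume that $\eta\log N\le1/4$. Then $t_0\coloneqq(\eta/\log N)^{1/2}$ lies in $[2\eta,1]$.

\emph{Step 1: discretization.} For large $M$, put $\eps\coloneqq\theta t_0/M$ and $t_a\coloneqq at_0/M$ for $a\in[M]$. At time $t_a$, give each block the mark $a$ independently with probability $\eps$. Let $Y^a$ be the sum of the configurations of the blocks so marked. Let the $\bar Y^a$ be independent, with laws $e^{\eps\sum_j\tilde U_j(t_a)}$. We will show that, for $|F|\le1$,
\begin{equation}\label{YY}
|\Eb F(Y^1,\dots,Y^M)-\Eb F(\bar Y^1,\dots,\bar Y^M)|\le C(1+\theta)^2t_0\log N.
\end{equation}
Let $M\to\infty$ and apply the law of rare events, conditionally on the tree. On the finite set $\Is_b$, the measure $\sum_a\delta_{Y^a}$ converges in law to the spectrum of the mutations that occur before $t_0$. Likewise, $\sum_a\delta_{\bar Y^a}$ converges to a Poisson process with intensity $\theta\sum_i\int_0^{t_0}U_i(t)\,\dd t$. By Lemma~\ref{l:tail}, later times add at most $C\theta\eta/t_0$ to the distance. So \eqref{YY} implies the theorem.

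\emph{Step 2: the dual.} We use a Wright--Fisher diffusion $X$ with type space $\{0,1\}^M$, where a type lists the marks carried. Initially there are no marks. At time $t_0-t_a$, a fraction $\eps$ of each type in each colony acquires mark $a$. Let $x_j^a$ be the frequency of mark $a$ in colony $j$, and $x_j^{aa'}$ the frequency of carrying both $a$ and $a'$. Between the marking times, the generator acts on functions of $(x_j^a)$ as
\[
\sum_{j,a}(Qx^a)_j\partial_{aj}+\sum_j\frac{\alpha_j}2\sum_{a,a'}(x_j^{aa'}-x_j^ax_j^{a'})\partial_{aj}\partial_{a'j}.
\]
The proof of Lemma~\ref{l:dual} applies with random types in place of Bernoulli marks. We use it between consecutive marking times. It shows that an independent sample from $X(t_0-s)$ has the same types, in law, as the leaves of a coalescent started at time $s$, where each leaf inherits the marks of its ancestors.

With the convention $0/0=0$, put
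\[
\Xi_j(x)\coloneqq\Big(\sum_a\sqrt{x_j^a}\Big)^2+\sum_{a\ne a'}\frac{x_j^{aa'}}{(x_j^ax_j^{a'})^{1/2}}.
\]
We claim that, for $s\in[0,t_0)\setminus\{t_1,\dots,t_M\}$,
\begin{equation}\label{Xi}
\Eb\,\Xi_j(X(t_0-s))\le C(1+\theta)^2t_0.
\end{equation}
By the law of large numbers and Fatou's lemma, it suffices to prove this for the frequencies $y^a,y^{aa'}$ among $n$ leaves from colony $j$, uniformly in $n$. Only marks with $t_a>s$ are present. By Lemma~\ref{l:blocks}, $\Pb(y^a>0)\le\pi_a\coloneqq\min(1,C\eps/(t_a-s))$. Given the tree and the mark $a'\ne a$, each leaf carries $a$ with probability $\eps$. Hence
\[
\Eb[y^{aa'}/y^{a'}]=\Eb[y^a;y^{a'}>0]\le\eps\pi_{a'}.
\]
By the Cauchy--Schwarz inequality, both $(y^ay^{a'})^{1/2}$ and $y^{aa'}(y^ay^{a'})^{-1/2}$ have mean at most $\eps(\pi_a\pi_{a'})^{1/2}$. Since $\sum_a(\eps\pi_a)^{1/2}\le\sqrt\eps+C\theta\sqrt{t_0}$ and $\sum_a\Eb y^a\le\theta t_0$, we obtain \eqref{Xi}.

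\emph{Step 3: interpolation.} Let $g_s(x)$ now be the mean of $F$ with independent arguments. The $a$-th argument has law $e^{\sum_jx_j^a\tilde U_j(s)}$ if $t_a>s$, and the law of $\bar Y^a$ otherwise. The function $\Phi(s)\coloneqq\Eb g_s(X(t_0-s))$ is continuous, because mark $a$ appears with frequency $\eps$ in every colony. Also $\Phi(t_0)=\Eb F(\bar Y^1,\dots,\bar Y^M)$. Between the times $t_a$, \eqref{g} gives
\[
\Phi'(s)=\sum_j\frac{\alpha_j}2\Eb\Big[\Big(\sum_{a,a'}x_j^ax_j^{a'}\partial_{aj}\partial_{a'j}g_s-\sum_{a\ne a'}x_j^{aa'}\partial_{aj}\partial_{a'j}g_s\Big)(X(t_0-s))\Big].
\]
By Lemma~\ref{l:poi}, $|\partial_{aj}\partial_{a'j}g_s|\le2\rho_j(s)(x_j^ax_j^{a'})^{-1/2}$. So \eqref{Xi} and \eqref{rho} bound $|\Phi(t_0)-\Phi(0)|$ by the right-hand side of \eqref{YY}.

\emph{Step 4: sampling.} Condition on $X(t_0)=x$; the colonies are then independent. Fix $j$, and let $p$ be the law of the type $I\in\{0,1\}^M$ of an individual from colony $j$. The vector $(Y_j^a)_a$ has law $p^{\star n_j}$. In $\Phi(0)$ this law is replaced by $e^{n_j\tilde\mu}$, where $\tilde\mu\coloneqq\sum_ax_j^a\Delta_a$ and $\Delta_a\coloneqq\delta_{\be_a}-\delta_0$. Two telescoping expansions of $\delta_I$, and Taylor's formula, give
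\begin{align*}
p-\delta_0-\tilde\mu&=\sum_{a'<a}\Delta_a\star\Delta_{a'}\star\Eb\big[I_aI_{a'}\delta_{(I_1,\dots,I_{a'-1},0,\dots,0)}\big],\\
e^{\tilde\mu}-\delta_0-\tilde\mu&=\tilde\mu\star\tilde\mu\star\int_0^1(1-r)e^{r\tilde\mu}\,\dd r.
\end{align*}
For $m\in\Nb_0$ we have $\|\Delta_a\star\Delta_{a'}\star e^{m\tilde\mu}\|\le4(m+1)^{-1}(x_j^ax_j^{a'})^{-1/2}$. This is trivial for $m=0$ and follows from Lemma~\ref{l:poi} otherwise. Therefore
\[
\|p^{\star n_j}-e^{n_j\tilde\mu}\|\le\sum_{m=0}^{n_j-1}\|(p-e^{\tilde\mu})\star e^{m\tilde\mu}\|\le C\,\Xi_j(x)\log N.
\]
Summing over $j$ and using \eqref{Xi} with $s=0$ completes the proof of \eqref{YY}.
\end{proof}

\appendix
\section{Well-posedness and stochastic representation}\label{app}
The right-hand side of \eqref{coag} is locally Lipschitz on $\ell^1([d]\times\Is)$, so there is a unique local solution, depending continuously on the initial value. It stays nonnegative, because the negative terms in the equation for $U_i$ are bounded multiples of $U_i$. Its total mass is nonincreasing, so it is global.

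\begin{proof}[Proof of Proposition~\ref{p:rep}]
The law of $Z(\tau)$ started at $\be_i$ is infinitely divisible on $\Rb_+^d$, with Laplace exponent $V_i(\tau,\cdot)$. As in \eqref{rho}, $\sum_iV_i(\tau,\lambda)\le\min(|\lambda|,C/\tau)$. So the L\'evy--Khintchine representation has no drift, and its L\'evy measure $q_i(\tau)$ on $\Rb_+^d\setminus\{0\}$ is finite.

For $y\in[0,1]^d$, the functions $K^{-1}\sum_{\bk}(1-y^{\bk})U_i(\tau/K,\bk)$ solve \eqref{mass} with $K=1$, with initial values $\lambda_i=n_i(1-y_i)/K$. They therefore equal
\[
V_i(\tau,\lambda)=\int\sum_{\bk}(1-y^{\bk})\Poi_{\bn z/K}(\bk)\,q_i(\tau,\dd z).
\]
Comparing coefficients gives the representation. For scalar $y\in[0,1)$, we also get $\sum_{i,\bk}(1-y^{|\bk|})U_i(t,\bk)\le N(1-y)$. Dividing by $1-y$ and letting $y\uparrow1$ gives the moment bound.

It remains to show that $q_i(\tau,\{z_j=0\})=0$. The increasing limit $V^*(\tau)\coloneqq\lim_{r\to\infty}V(\tau,r\be_j)$ solves the same equation on $(0,\infty)$, and $V_i^*(\tau)=q_i(\tau,\{z_j>0\})$. Every nonnegative solution satisfies $((1+V_l)^{-1})'\le C$. Hence $1+V_l^*(\tau)\ge c/\tau$ for $l=j$, and for every $l$ such that $V_l^*$ is unbounded near zero.

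For such an $l$, let $w_{l,m}>0$. If $V_m^*$ were bounded near zero, its derivative would be at least $w_{l,m}V_l^*$ minus a bounded function. This is impossible, since $V_l^*$ is not integrable at zero. By irreducibility, all coordinates of $V^*(\sigma)$ tend to infinity as $\sigma\to0$.

For any $\lambda$ and small $\sigma$, we then have $V^*(\tau)=V(\tau-\sigma,V^*(\sigma))\ge V(\tau-\sigma,\lambda)$. Let $\sigma\to0$, and then let all coordinates of $\lambda$ tend to infinity. This shows that $V_i^*(\tau)$ is the total mass of $q_i(\tau)$.
\end{proof}

\end{document}
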